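\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\square$\par\medskip}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\trc}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{An exact functional model of interactions in quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A functional model of interactions is constructed whose compatibility with quantum theory (QT) is a theorem. It applies to any quantum cellular automaton built from local gates. Each interaction moves a definite configuration by a random walk, which runs forward through channels of positive Margenau--Hill weight and backward through channels of negative weight. The transition probabilities have a closed form and reproduce the Born rule exactly. They are local to the gate and treat unentangled systems independently. They are Lipschitz in the state and the gate, with a constant of order $\sqrt d$ for a gate of dimension $d$. As the time step $\tau$ tends to zero, the histories approach those of Bell's jump process with error $O(\tau)$, uniformly in the state. Among rules with this limit, the order $\sqrt d$ is optimal. The model also yields a criterion, with an error bound, for when the wave function may be collapsed.
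\end{abstract}

\section{Introduction}

In \cite{BLT}, J. Barrett, M. Leifer and R. Tumulka sum up their search for a discrete-time version of Bell's jump process: ``We argue that a genuine analog does not exist, but provide examples of processes in discrete time that could be used as a replacement.''

Bell's process \cite{Bell} describes how a lattice quantum field theory (QFT) passes from one definite configuration to the next. H. H. Diel \cite{Diel} calls a description by process steps and intermediate states a ``functional model'', and he proposed one for interactions in discrete space and time. In his model an interaction selects one incoming path, discards the others, and develops the result through interaction channels. Compatibility with QFT is a design goal there, but it is not proved. Two matters are left open: a criterion for the interactions that must not collapse the wave function, and the treatment of bound systems.

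Several mathematically precise discrete-time rules exist.
\begin{itemize}
\item Samols \cite{Samols} redraws the variables at each lattice vertex from their conditional Born distribution.
\item Barrett, Leifer and Tumulka \cite{BLT} give two processes that converge to Bell's. One samples Bell's process for a chosen logarithm of the time step $U$, and its transition probabilities are infinite series of time-ordered integrals. The other requires $U$ to couple configurations only in pairs. They found no formula in terms of $U$ for the general case.
\item Aaronson \cite{Aaronson} formulated axioms for such rules and introduced a flow rule and a Schr\"odinger rule. Local flows for quantum walks are also constructed in \cite{MAS}.
\item Malavolta, Nieuwboer, Ramachandran and Walter \cite{MNRW} recently showed that the Schr\"odinger rule is not robust. They introduced a ``capped'' version, defined by a constrained entropy minimization. It satisfies symmetry, indifference, robustness and distributional product commutativity, and they prove that no further axiom of Aaronson's can be added to these.
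\end{itemize}
The rules of Samols and Schr\"odinger, capped or not, fail to converge to Bell's process (Section 7.4). The flow rule is not product commutative \cite{Aaronson}.

This paper gives one rule that has a closed formula, satisfies the four axioms attained in \cite{MNRW}, and converges to Bell's process at an explicit rate. Its robustness takes the form of a Lipschitz bound, which has optimal order among rules with this limit. The rule needs no special provision for bound systems, and it supplies a collapse criterion of the kind asked for in \cite{Diel}.

Sections 2 to 4 describe the framework. Section 5 states the main theorem, Section 6 gives the process steps, and Section 7 contains the proofs. Collapse and related subjects follow in Section 8. Throughout, ``QT'' means the lattice theory defined by the given gates. The limit of vanishing lattice spacing is not addressed.

\section{Key Features of the Functional Description}

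\subsection{The Transition from Possibilities to Facts}

At every time one configuration is actual, as in \cite{Bohm,Bell}. An interaction updates this configuration. In contrast to \cite{Diel}, it does not automatically discard the rest of the wave function. Discarding is a separate step, whose effect can be calculated.

\subsection{Interaction Channels with Signs}

Every pair of an ``in'' and an ``out'' configuration is a channel. Its weight is the Margenau--Hill quasiprobability \cite{MH}. These weights have the correct marginals, but interference can make some of them negative. The model reads a negative weight as a positive flow from ``out'' back to ``in'', and then follows the flow lines.

The ingredients are known. Generating a random path from a conserved flow is standard in probability theory \cite{LP}. Wiseman \cite{Wiseman} obtained the Bohmian current from weak values, and reversed path segments are familiar from Feynman \cite{Feynman}. The contribution here is their combination into a transition rule, and the theorems about that rule.

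\section{The System State}

Let $\Q$ be a finite or countable set of configurations. The Hilbert space is $\Hi=\bigoplus_{x\in\Q}\Hi_x$, with projections $\Pi_x$ of arbitrary rank. The system state consists of a density operator $\rho$ and an actual configuration $X\in\Q$.

Inner products are linear in the second argument, $\hbar=1$, and $\psi_x=\Pi_x\psi$. In proofs, $\rho$ may be taken to be a vector $\psi$: purify it and tensor all operators with the identity.

For real arrays, $\|\cdot\|_1$ is the sum of the absolute values of the entries, and $\dTV$ is half the $\ell^1$ distance. The positive and negative parts of a number are $r^\pm=\max(\pm r,0)$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm tr}$ the trace norm.

One further norm is needed. Put $|A|(y,x)=\|\Pi_yA\Pi_x\|$, and let $\|A\|_r$ be the operator norm of the matrix $|A|$ on $\ell^2(\Q)$. Then $|AB|\le|A||B|$ entrywise, $\|A\|\le\|A\|_r$, and
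\begin{equation}\label{reg}
\sum_{x,y}|\langle\varphi_y,A\psi_x\rangle|\le\sum_{x,y}\|\varphi_y\|\,|A|(y,x)\,\|\psi_x\|\le\|A\|_r\|\varphi\|\|\psi\|.
\end{equation}

\section{The Cellular Automaton}

The automaton has finitely many cells, each with a finite-dimensional Hilbert space. A configuration lists the contents of all cells, and $\Pi_x$ is a product of projections for the single cells. The evolution is a sequence of unitary gates $U_0,\dots,U_{T-1}$. Each gate acts on a group of cells of joint dimension at most $d$. The light-cone lattice used in \cite{Samols} is an example, as is the QED automaton of \cite{ABF} with a truncated gauge field.

The cells outside a gate are its \emph{spectators}. The configurations that agree on the spectators form a \emph{block}. If $A$ acts on the cells of one gate, then $|A|$ is a direct sum over blocks. Each summand has Hilbert--Schmidt norm at most $\sqrt d\,\|A\|$. Hence
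\begin{equation}\label{sqrtd}
\|A\|_r\le\sqrt d\,\|A\|,
\end{equation}
whatever the size of the lattice. The same holds for parity-even fermionic gates in the occupation-number basis, where only signs change. A gate that maps each $\Hi_x$ onto some $\Hi_{\pi(x)}$ is called a \emph{shift}.

\begin{verbatim}
automaton(rho, U[0], ..., U[T-1]) := {
   draw X with probability Tr(Pi_X rho);
   FOR ( t = 0, ..., T-1 ) {
      X   = perform-interaction(X, rho, U[t]);
      rho = U[t] rho U[t]*;
   }
}
\end{verbatim}
The sequence $(X_0,\dots,X_T)$ is the \emph{history}. Theorem 1 uses the cell structure only where gates are mentioned. Otherwise it holds for any countable $\Q$.

\section{Overall Model of Interactions}

\subsection{Occurrence of an interaction}

An interaction occurs when a gate other than a shift changes the actual configuration. It therefore has a definite place and time. For one step $U$ with $\|U\|_r<\infty$, write
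\[
p(x)=\trc(\Pi_x\rho),\qquad q(y)=\trc(\Pi_yU\rho U^*).
\]
The weight of the channel $(x,y)$ is
\begin{equation}\label{M}
M(x,y)=\re\trc(\Pi_yU\Pi_x\rho U^*)=\re\langle\varphi_y,U\psi_x\rangle,\qquad\varphi=U\psi .
\end{equation}
By (\ref{reg}), $\|M\|_1\le\|U\|_r$. The row sums of $M$ are $p$ and its column sums are $q$. Row $x$ vanishes if $p(x)=0$, and column $y$ vanishes if $q(y)=0$.

The continuous-time standard of comparison is Bell's process for a Hamiltonian $H$. It jumps from $x$ to $y$ at the rate $J_s(x,y)^+/p_s(x)$, where
\[
J_s(x,y)=2\,\im\langle\psi_s,\Pi_yH\Pi_x\psi_s\rangle,\qquad p_s(x)=\|\Pi_x\psi_s\|^2,\qquad\psi_s=e^{-isH}\psi .
\]
If $H$ is bounded and $\sum_{x,y}|\langle\psi_s,\Pi_yH\Pi_x\psi_s\rangle|$ is locally integrable in $s$, this Markov process exists for all times and has distribution $p_s$ at time $s$ \cite[Theorem 1]{GT}. By (\ref{reg}), these hypotheses hold whenever $\|H\|_r<\infty$.

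\subsection{Results of an interaction}

\begin{theorem}
The procedure of Section 6 stops with probability one. The joint distribution $P=P(\rho,U)$ of the configurations before and after the step is given by formula (\ref{closed}) and has the following properties.

\medskip\noindent{\rm(a) Born rule.} The marginals of $P$ are $p$ and $q$. Hence $X_t$ has the Born distribution after every step.

\medskip\noindent{\rm(b) Symmetries.} The rule is invariant under relabelling of configurations. The reversed step $P(U\rho U^*,U^*)$ is the transpose of $P(\rho,U)$. If $M\ge0$, then $P=M$.

\medskip\noindent{\rm(c) Locality.} If $U$ maps $\bigoplus_{x\in I}\Hi_x$ onto $\bigoplus_{y\in I'}\Hi_y$, then the step ends in $I'$ exactly when it starts in $I$. In particular, a gate leaves its spectators unchanged. Its transition probabilities depend on $\rho$ only through the conditional state given the spectators. If $\rho=\rho_A\otimes\rho_B$ and every gate acts on one factor, the two histories are independent, and their laws do not depend on how the gates are interleaved.

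\medskip\noindent{\rm(d) Stability.} For any two steps, $\|P-P'\|_1\le5\|M-M'\|_1$. For two gates on the same cells,
\begin{equation}\label{lip}
\|P(\rho,U)-P(\rho',U')\|_1\le5\sqrt d\,\big(\|\rho-\rho'\|_{\rm tr}+2\|U-U'\|\big).
\end{equation}

\noindent{\rm(e) Bell limit.} Let $U_t=e^{-i\tau H_t}$ with $\epsilon_t=\tau\|H_t\|_r\le1/4$. Run Bell's process with $H_t$ during the $t$-th time step and observe it at multiples of $\tau$. For every initial state,
\[
\dTV(\text{model history},\text{Bell history})\le90\sum_t\epsilon_t^2 .
\]
For constant $H$ and total time $\theta=T\tau$, the bound is $90\,\|H\|_r^2\,\theta\,\tau$.
\end{theorem}

Part (e) needs no assumption about the nodes of the wave function. It covers infinite $\Q$, for example lattice Schr\"odinger operators with bounded potentials. Shifts may be inserted between the steps at no cost, since they move the configuration deterministically in both processes.

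\section{Functional Steps in an Interaction Process}

\begin{verbatim}
perform-interaction(X, rho, U) := {
   Step 1: compute M, q, u, v on the block of X;
   Step 2: x = X;
           DO FOREVER {
              draw y with probability Mplus(x,y)/u(x);
              with probability q(y)/v(y): LEAVE LOOP;
              draw x with probability Mminus(x,y)/(v(y)-q(y));
           }
   Step 3: RETURN y;
}
\end{verbatim}
The loop is internal to the interaction and takes no lattice time.

\subsection{Formation of the interaction object}

The interaction object is a graph with one in-node and one out-node for each configuration. A channel with $M(x,y)>0$ leads from in-node $x$ to out-node $y$. A channel with $M(x,y)<0$ leads from out-node $y$ to in-node $x$. The marginal conditions on $M$ become conservation laws at the nodes:
\begin{equation}\label{uv}
\begin{split}
u(x)&:=\sum_yM^+(x,y)=p(x)+\sum_yM^-(x,y),\\
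v(y)&:=\sum_xM^+(x,y)=q(y)+\sum_xM^-(x,y).
\end{split}
\end{equation}

\subsection{Processing of the channels}

From in-node $x$, the walk moves to out-node $y$ with probability $M^+(x,y)/u(x)$. At out-node $y$, it stops with probability $q(y)/v(y)$, or moves to in-node $x$ with probability $M^-(x,y)/v(y)$.

\begin{lemma}
If the starting node has distribution $p$, the walk stops with probability one and its exit node has distribution $q$. The expected numbers of visits to in-node $x$ and out-node $y$ are $u(x)$ and $v(y)$. The expected number of crossings of channel $(x,y)$ is $|M(x,y)|$.
\end{lemma}
\begin{pf}
The walk visits only nodes with $u>0$ or $v>0$, respectively. Let $m_k(x)$ and $n_k(y)$ be the expected numbers of visits to the in-nodes and out-nodes during the first $k$ rounds of the loop. Then $n_0=0$ and
\[
m_{k+1}(x)=p(x)+\sum_yn_k(y)\frac{M^-(x,y)}{v(y)},\qquad
n_{k+1}(y)=\sum_xm_{k+1}(x)\frac{M^+(x,y)}{u(x)} .
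\]
By induction and (\ref{uv}), $m_k\le u$ and $n_k\le v$. The increasing limits $m,n$ obey the same bounds. Since $\sum_yv(y)\le\|M\|_1<\infty$, the expected number of rounds is finite, so the walk stops.

It stops at $y$ with probability $n(y)q(y)/v(y)\le q(y)$. Both sides sum to one, so equality holds. Thus $n(y)=v(y)$ when $q(y)>0$, and both vanish when $q(y)=0$. The first recursion now gives $m=u$. Multiplying visits by move probabilities gives the crossing numbers.
\end{pf}

For a gate, an interaction therefore takes on average $\|M\|_1\le\sqrt d$ channel crossings.

\subsection{Generation of the ``out'' configuration}

Define
\[
F(x,y)=\frac{M^+(x,y)}{u(x)v(y)},\qquad B(y,x)=M^-(x,y),
\]
omitting nodes of weight zero. Summing over the walks with $n$ backward moves, and then over $n$, gives
\begin{equation}\label{closed}
P=\mathrm{diag}(p)\sum_{n\ge0}(FB)^nF\;\mathrm{diag}(q).
\end{equation}
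On a finite block all row sums of $FB$ are less than one, because $q>0$ on the retained nodes. There,
\[
P=\mathrm{diag}(p)\,(1-FB)^{-1}F\,\mathrm{diag}(q).
\]
Formula (\ref{closed}) also defines $P$ for unnormalized states, with $P(c\rho,U)=cP(\rho,U)$ for $c\ge0$.

The transition probabilities are $S(x,y)=P(x,y)/p(x)$. If $p(x)=0$, let $S(x,\cdot)$ be a distribution on those $y$ with $\Pi_yU\Pi_x\ne0$. For rank-one projections, take $|U_{yx}|^2$, as in \cite{MNRW}.

\subsubsection{Example: Pair Annihilation}

Consider a toy vertex at which configuration 1 is an electron--positron pair and configuration 2 is a photon:
\[
U=\frac15\begin{pmatrix}4&-3\\3&4\end{pmatrix},\qquad
\psi=\frac15\begin{pmatrix}4\\3\end{pmatrix},\qquad
\varphi=\frac1{25}\begin{pmatrix}7\\24\end{pmatrix}.
\]
With rows indexed by the ``in'' configuration,
\[
M=\frac1{625}\begin{pmatrix}112&288\\-63&288\end{pmatrix},\qquad
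P=\frac1{625}\begin{pmatrix}49&351\\0&225\end{pmatrix}.
\]
The negative weight is carried by the walk $1_{\rm in}\to1_{\rm out}\to2_{\rm in}\to2_{\rm out}$. A photon leaves with probability $576/625$, as QT requires. Selecting one ``in'' configuration by the Born rule and discarding the other before the gate would give $288/625$.

\section{Compatibility with Standard QT}

\subsection{Born rule, symmetries and locality}

Part (a) of Theorem 1 follows from Lemma 1 by induction on $t$.

For (b), the construction does not refer to the labels. Reversing the step transposes $M$, because $\re\langle\psi_x,U^*\varphi_y\rangle=M(x,y)$. This transposes $F$ and $B$, and hence (\ref{closed}). If $M\ge0$, then $B=0$, $u=p$ and $v=q$, so $P=M$.

For (c), $M$ vanishes on $I\times I'^c$ and on $I^c\times I'$, so the walk never crosses between the two parts. Let $\Lambda$ be the projection onto a block of a gate. Since $\Lambda$ commutes with $U$, the restriction of $M$ to that block depends only on $\Lambda\rho\Lambda$. The move probabilities are unchanged when this restriction is rescaled.

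For a product state and a gate $U_A\otimes1$,
\[
M\big((a,b),(a',b')\big)=\delta_{bb'}\,p_B(b)\,M_A(a,a').
\]
On configurations of positive probability, the step therefore moves $a$ with the transition probabilities of $(\rho_A,U_A)$ and fixes $b$. The state remains a product. The same holds for the other factor, which proves (c).

\subsection{Stability}

Let $f=\alpha k$ and $f'=\alpha'k'$, where $k,k'$ are probability vectors and $\alpha,\alpha'\ge0$. Then
\begin{equation}\label{elem}
\alpha\|k-k'\|_1\le\|f-f'\|_1+|\alpha-\alpha'|\le2\|f-f'\|_1 .
\end{equation}

\begin{pf}[Proof of Theorem 1(d)]
At each node $z$, the walk chooses its move in proportion to a vector $f_z$. This vector is $M^+(x,\cdot)$ at an in-node and $(q(y),M^-(\cdot,y))$ at an out-node. By Lemma 1, the total weight of $f_z$ is the expected number of visits to $z$.

Define the second walk arbitrarily at nodes where $f'_z=0$. Start both walks at the same node, drawn from $p$, and couple their moves maximally for as long as they agree. By (\ref{elem}), the probability that they ever separate is at most
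\[
\sum_z\|f_z-f_z'\|_1=\|M-M'\|_1+\|q-q'\|_1\le2\|M-M'\|_1 .
\]
So the two laws of the pair (start, exit) differ by at most $4\|M-M'\|_1$ in $\ell^1$. Changing the starting weights of the second walk from $p$ to $p'$ adds at most $\|p-p'\|_1\le\|M-M'\|_1$. This proves the first inequality. The argument also allows the second state to be unnormalized.

The array $M$ is linear in $\rho$. The spectral decomposition of $\rho-\rho'$ and (\ref{reg}) give
\[
\|M(\rho,U)-M(\rho',U)\|_1\le\|U\|_r\|\rho-\rho'\|_{\rm tr}.
\]
Replacing the two occurrences of $U$ in (\ref{M}) one at a time gives
\[
\|M(\rho',U)-M(\rho',U')\|_1\le\|U\|_r\|U-U'\|+\|U-U'\|_r .
\]
Now (\ref{sqrtd}) yields (\ref{lip}).
\end{pf}

Bounds for single steps extend to histories. Let $L,L'$ be the laws of two Markov chains with the same initial measure and kernels $S_t,S'_t$. Let $p_t$ be the one-time marginals of the first chain. Exchanging the kernels one at a time, starting with the last, gives
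\begin{equation}\label{hybrid}
\|L-L'\|_1\le\sum_t\sum_xp_t(x)\,\|S_t(x,\cdot)-S_t'(x,\cdot)\|_1 .
\end{equation}
By (\ref{elem}), the right side is at most $2\sum_t\|P_t-P_t'\|_1$. If the two chains have the same one-time marginals, it equals $\sum_t\|P_t-P'_t\|_1$.

\subsection{The limit of continuous time}

\begin{pf}[Proof of Theorem 1(e)]
Consider one step, and put $\epsilon=\tau\|H\|_r$ and $\gamma=e^\epsilon(e^\epsilon-1)$. For $\epsilon\le1/4$ one has $\epsilon\le\gamma\le\frac32\epsilon$. The plan is to show that both processes rarely change configuration twice, and that their expected numbers of changes nearly agree.

\medskip\noindent\emph{Majorants.} Let $a_s(x)=\|\Pi_x\psi_s\|$, $a=a_0$ and $b=a_\tau$. Put
\[
W=e^{\tau|H|}-1,\qquad c=e^{\tau|H|}a,\qquad g=Wc .
\]
The matrix $W$ is symmetric and dominates both $|U-1|$ and $\tau|H|$ entrywise. Also $a_s\le c$ for $0\le s\le\tau$, and $\sum_xg(x)^2\le\gamma^2$. For $x\ne y$ one has $|M(x,y)|\le b(y)W(y,x)a(x)$. Therefore, with $a,b,g$ evaluated at $x$,
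\begin{equation}\label{maj}
\sum_{y\ne x}|M(x,y)|\le ag,\qquad\sum_{y\ne x}|M(y,x)|\le bg,\qquad|a-b|\le g .
\end{equation}

\noindent\emph{Repeated changes in the walk.} The label of the current node changes whenever the walk crosses an off-diagonal channel. Let $N$ be the number of changes. Then $(N-1)^+$ counts the changes that are followed by another change.

Fix $x$. By Lemma 1 and (\ref{maj}), the expected number of changes that arrive at label $x$ is at most $(a+b)g$. If $a+b\le5g$, this is at most $5g^2$.

Otherwise $a,b>2g$, and $M(x,x)\ge a^2-ag>0$. The channel $(x,x)$ then points forward. After an arrival, the walk visits each of the two nodes labelled $x$ at most once before it stops or changes label. Since $u(x)\ge a^2$ and $v(x)\ge b^2$, a further change has probability at most $g/a+g/b$. The contribution of $x$ is then at most
\[
(a+b)g\Big(\frac ga+\frac gb\Big)=g^2\Big(4+\frac{(a-b)^2}{ab}\Big)\le5g^2 .
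\]
Summing over $x$ gives $\mathbb E(N-1)^+\le5\gamma^2$.

\medskip\noindent\emph{Repeated changes in Bell's process.} Let $N_{\rm B}$ be the number of jumps in $[0,\tau]$. Fix $x$ again. Since $(|H|a_s)(x)\le g/\tau$, the function $s\mapsto a_s$ has Lipschitz constant $g/\tau$, and $\sum_y|J_s(x,y)|\le2a_sg/\tau$.

Let $r_s$ be the probability of being at $x$ at time $s$ after at least one jump. It is bounded by $a_s^2$. It is also bounded by the expected number of arrivals at $x$ up to time $s$, which is at most $2g(a_s+g)$. Where $a_s>0$, the total jump rate out of $x$ is at most $2g/(\tau a_s)$. Its product with $r_s$ is thus at most
\[
\frac{2g}\tau\min\Big(a_s,\;2g+\frac{2g^2}{a_s}\Big)\le\frac{6g^2}\tau ,
\]
as one sees by separating the cases $a_s\le3g$ and $a_s>3g$. Integrating over $s$ and summing over $x$ counts the jumps that are preceded by another jump. Hence $\mathbb E(N_{\rm B}-1)^+\le6\gamma^2$.

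\medskip\noindent\emph{Expected changes.} For $x\ne y$, the expected numbers of changes from $x$ to $y$ in the two processes are
\[
K(x,y)=M^+(x,y)+M^-(y,x),\qquad K_{\rm B}(x,y)=\int_0^\tau J_s(x,y)^+\,ds .
\]
Write $M(x,y)=\frac\tau2J_0(x,y)+R(x,y)$, where
\[
R(x,y)=\re\langle((U-1)\psi)_y,(U-1)\psi_x\rangle+\re\langle\psi_y,(U-1+i\tau H)\psi_x\rangle .
\]
By (\ref{reg}),
\[
\sum_{x\ne y}|R(x,y)|\le(e^\epsilon-1)^2+(e^\epsilon-1-\epsilon)\le\tfrac32\gamma^2 .
\]
Since $J_0$ is antisymmetric, $M^+(x,y)$ and $M^-(y,x)$ differ from $\frac\tau2J_0(x,y)^+$ by at most $|R(x,y)|$ and $|R(y,x)|$, respectively. So $\|K-\tau J_0^+\|_1\le3\gamma^2$.

Again by (\ref{reg}), $\|J_s-J_0\|_1\le4\|H\|_r^2\,s$. So $\|K_{\rm B}-\tau J_0^+\|_1\le2\epsilon^2$, and altogether $\|K-K_{\rm B}\|_1\le5\gamma^2$.

\medskip\noindent\emph{Conclusion.} For a single path, compare the array that counts its changes with the off-diagonal part of the indicator of its pair of endpoints. They coincide if $N\le1$. Otherwise they differ in $\ell^1$ by at most $N+1\le3(N-1)$.

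Hence the off-diagonal part of $P$ is within $15\gamma^2$ of $K$. That of Bell's two-time law $P_{\rm B}$ is within $18\gamma^2$ of $K_{\rm B}$. The two off-diagonal parts are therefore within $38\gamma^2$ of each other. The row sums of $P$ and $P_{\rm B}$ agree, so
\[
\tfrac12\|P-P_{\rm B}\|_1\le38\gamma^2\le90\epsilon^2 .
\]
Both chains have Born marginals, and (\ref{hybrid}) completes the proof.
\end{pf}

\subsection{Optimality and comparison with earlier rules}

\emph{The factor $\sqrt d$ is necessary.} Consider any rule for which $P(\psi,1)$ is diagonal and the off-diagonal part of $P(\psi,e^{-i\tau H})$ is $\tau J_0^++o(\tau)$. Let $d=2n$, with $n$ a power of two. Let $O$ be a real orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$, and take
\[
H=\begin{pmatrix}0&-iO^{T}\\ iO&0\end{pmatrix},\qquad\psi=d^{-1/2}(1,\dots,1)^T .
\]
Then $\|H\|=1$, and $J_0$ has exactly $n^2$ positive entries, each equal to $n^{-3/2}$. Hence
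\[
\|P(\psi,e^{-i\tau H})-P(\psi,1)\|_1=\tau\sqrt{2d}+o(\tau),\qquad\|e^{-i\tau H}-1\|\le\tau .
\]
The Lipschitz constant in $U$ is therefore at least $\sqrt{2d}$. The bound (\ref{lip}) gives $10\sqrt d$.

\medskip\noindent\emph{Aaronson's axioms.} Take rank-one projections and regard the whole system as one gate. Parts (b) and (c) give symmetry, indifference and distributional product commutativity, as defined in \cite{MNRW}. If all entries of $\rho$ and $U$ change by at most $\eta$, then (\ref{lip}) bounds the change of $P$ by $15d^2\eta$. This gives robustness.

\medskip\noindent\emph{The Bell limit separates the rules.} Take $H=\sigma_x$ and $\psi=(1,1)^T/\sqrt2$. The current vanishes, so Bell's process never jumps.
\begin{itemize}
\item Samols' rule changes the configuration with probability $1/2$ per step.
\item The Schr\"odinger rule rescales $|U|$ to the prescribed marginals. It changes the configuration with probability $\sin\tau/(\cos\tau+\sin\tau)$, so its limiting jump rate is one. The caps of \cite{MNRW} equal $|U|$ here and are not reached, so the capped rule does the same.
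\item In the present model $M\ge0$, and the probability of a change is $\sin^2\tau$. The limiting rate is zero.
\end{itemize}

\noindent\emph{The obstacle found in \cite{BLT}.} The candidate current examined there is $M(x,y)-M(y,x)$. It is rejected because it can remove more probability from a configuration than is present. It equals $K(x,y)-K(y,x)$, so it counts the changes \emph{inside} the walk, and there may be several in one step. The end-to-end current $P(x,y)-P(y,x)$ satisfies all four conditions of \cite{BLT}, by part (a). It is nonlinear in $\rho$, and so lies outside the family of expressions considered there.

\section{Related Topics}

\subsection{Collapse of the Wave Function}

Let the state be a unit vector $\psi$ at some time, called $t=0$. Partition $\Q$ into finitely many sets $C_k$, and let $\psi^k$ be the projection of $\psi$ onto $C_k$. A \emph{collapse} keeps $X_0$ and replaces $\psi$ by the normalized branch $\psi^k$ with $X_0\in C_k$. That an unoccupied branch can become irrelevant is Bohm's observation \cite{Bohm}. The following theorem makes it quantitative for whole histories.

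Let $\psi_t^k=U_{t-1}\cdots U_0\psi^k$. For gate $t$, assign a branch label to each block, that is, guess the branch from the spectators. Let $G_k$ be the projection onto the blocks with label $k$, and put
\[
\delta_t=\min_{\text{assignments}}\;\sum_k\|(1-G_k)\psi_t^k\| .
\]

\begin{theorem}
The laws of the history with and without the collapse satisfy
\[
\dTV\le11\sqrt d\,\sum_t\delta_t ,
\]
where shifts are omitted from the sum. In particular, the two laws coincide if the spectators of every later gate other than a shift determine the branch.
\end{theorem}
\begin{pf}
One may assume that every $\delta_t$ in the sum is at most one. Split both laws according to the set $C_k$ that contains $X_0$. The $k$-th parts have the same initial measure. The collapsed part has marginals $p_t^k(x)=\|\Pi_x\psi_t^k\|^2$ and kernels $S_t^k$ computed from $\psi^k_t$. By (\ref{hybrid}), the $\ell^1$ distance of the two laws is at most
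\[
\sum_t\sum_k\sum_xp_t^k(x)\,\|S_t^k(x,\cdot)-S_t(x,\cdot)\|_1 .
\]
For a shift, the kernels agree. For any other gate, fix an optimal assignment. The pairs $(k,x)$ for which the block of $x$ has a label other than $k$ contribute at most $2\sum_k\|(1-G_k)\psi_t^k\|^2\le2\delta_t^2$.

For the remaining pairs, put $\chi=\sum_kG_k\psi_t^k$. Then $\|\chi\|\le1$ and $\|\chi-\psi_t\|\le\delta_t$. On a block with label $k$, the vector $\chi$ equals $\psi_t^k$, so $P(\chi,U_t)$ and $P(\psi_t^k,U_t)$ agree there. By (\ref{elem}), Theorem 1(d), (\ref{reg}) and (\ref{sqrtd}), these pairs contribute at most
\[
2\|P(\chi,U_t)-P(\psi_t,U_t)\|_1\le10\sqrt d\,(\|\chi\|+\|\psi_t\|)\,\|\chi-\psi_t\|\le20\sqrt d\,\delta_t .
\]
Hence $\dTV\le\sum_t(\delta_t^2+10\sqrt d\,\delta_t)$, which gives the claim.
\end{pf}

For example, the collapse is exact when the outcome is stored in an emitted quantum on which only shifts act afterwards.

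\subsection{Volatile Interactions}

In \cite{Diel}, an interaction that preserves superpositions is called volatile. By Theorem 2, an interaction may be treated as collapsing if its outcome remains readable from the spectators of later gates.

The linear dependence on $\delta_t$ cannot be improved. Take one cell in the state $(\sqrt{1-\delta^2},\delta)$ with $0<\delta^2\le1/2$. Collapse onto its two configurations, and apply a Hadamard gate. There are no spectators, so $\delta_0=\delta$. The final probabilities are $\frac12$ with the collapse and $\frac12\pm\delta\sqrt{1-\delta^2}$ without it.

If the Hadamard gate is replaced by the identity, the same collapse has no effect. Whether a collapse is compatible with QT therefore depends on the later gates. It cannot be read off from the interaction alone.

\subsection{Restriction to Direct Channels}

A walk with backward moves can connect two configurations of one block that have no direct amplitude. The flow rule and the capped Schr\"odinger rule exclude such transitions. The present rule can be modified to exclude them too, at the price of the closed formula and a factor of order $d$.

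Let $\Q$ be finite, with blocks of at most $d$ configurations. Let $P^{\rm dir}$ be the array nearest to $P$ in Euclidean norm among all arrays $Y$ with marginals $p,q$ and $0\le Y\le2M^+$.

\begin{theorem}
The array $P^{\rm dir}$ exists. It has properties (a)--(e) of Theorem 1, with $5$ replaced by $11d$ and $90$ replaced by $130d$.
\end{theorem}

The use of capacities is due to Aaronson \cite{Aaronson}. For rank-one projections, \cite{MNRW} proves that the capacities $2|U_{yx}|\sqrt{p(x)q(y)}$ are feasible and that the factor 2 cannot be lowered. The capacities $2M^+$ are no larger, and they close every channel of negative weight. The factor 2 is thus sharp here as well.

\begin{pf}
\emph{Existence.} By the max-flow min-cut theorem \cite{AMO}, it suffices that $p(I)+q(I')-1\le2\sum_{I\times I'}M^+$ for all $I,I'\subseteq\Q$. The Cauchy--Schwarz inequality gives
\[
\sum_{I\times I'}M=p(I)-\re\Big\langle\sum_{y\notin I'}\varphi_y,\;U\sum_{x\in I}\psi_x\Big\rangle\ge p(I)-\sqrt{p(I)(1-q(I'))}\ge\frac{p(I)+q(I')-1}2 .
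\]
The minimization separates over blocks and commutes with scaling, relabelling and transposition. It returns $M$ when $M\ge0$. So (a)--(c) carry over.

\medskip\noindent\emph{A sensitivity bound.} Let $Y,Y'$ be the arrays nearest to the same target $Z$ for two feasible sets of data $(C,p,q)$ and $(C',p',q')$. Here $C,C'$ are capacities that vanish between blocks. Then
\begin{equation}\label{sens}
\|Y-Y'\|_1\le2d\,\big(\|C-C'\|_1+\tfrac12\|p-p'\|_1+\tfrac12\|q-q'\|_1\big).
\end{equation}
To see this, regard $Y'-Y$ as a flow on the bipartite graph. Decompose it into simple paths and cycles that agree with it in sign on every edge \cite{AMO}. Each has at most $2d$ edges, and the paths have total weight $\frac12(\|p-p'\|_1+\|q-q'\|_1)$.

Let $\zeta$ be one of the cycles, written as an array with entries $0,\pm1$. Suppose that $Y+s\zeta$ and $Y'-s\zeta$ were both feasible for small $s>0$. Optimality would give $\langle Y-Z,\zeta\rangle\ge0\ge\langle Y'-Z,\zeta\rangle$, which contradicts $\langle Y'-Y,\zeta\rangle>0$.

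The agreement of signs rules out a violation of the lower bound $0$. So the cycle contains an edge $e$ with $\zeta_e=1$ and $Y_e=C_e$, or with $\zeta_e=-1$ and $Y'_e=C'_e$. In both cases $|Y'_e-Y_e|\le|C'_e-C_e|$. The cycles therefore have total weight at most $\|C-C'\|_1$, which proves (\ref{sens}).

\medskip\noindent\emph{Stability.} Euclidean projection onto a convex set is non-expansive, and a block has at most $d^2$ entries. Changing the target from $P$ to $P'$ thus costs at most $d\|P-P'\|_1\le5d\|M-M'\|_1$. By (\ref{sens}), changing the constraints costs at most $6d\|M-M'\|_1$.

\medskip\noindent\emph{Bell limit.} Apply (\ref{sens}) with $C=2M^+$ and $C'=\max(C,P)$, for which $Y'=P$. This gives
\[
\|P^{\rm dir}-P\|_1\le2d\,\|(P-2M^+)^+\|_1 .
\]
Off the diagonal, Section 7.3 shows that $P$ is within $15\gamma^2$ of $K$, and that $K$ is within $3\gamma^2$ of $2M^+$. On the diagonal, (\ref{maj}) gives $P(x,x)-2M^+(x,x)\le2ag-a^2\le g^2$. So $\|P^{\rm dir}-P\|_1\le38d\gamma^2$. The total variation error per step is at most $(38+19d)\gamma^2\le130d\epsilon^2$.
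\end{pf}

\subsection{Bound Systems and Measurement}

No proof above uses a perturbation series or asymptotically free particles. A bound system of the lattice theory is one more state $\rho$, and Theorem 1 applies to it unchanged. One never has to decide whether it interacts as a whole or through its constituents.

A measuring device is likewise part of the automaton. By Theorem 1(a), all records present in the configuration at a given time have the joint distribution predicted by QT. Theorem 2 bounds the error of collapsing onto those records.

\subsection{Entanglement}

For an entangled state, the conditional state at a gate depends on distant spectators. This is where the nonlocality of the model enters. The law of the history can then depend on the order of spacelike separated gates, although the final Born distribution does not. No rule satisfying the indifference axiom avoids this \cite[Theorem 1]{Aaronson}. The order may be drawn at random, as in \cite{Samols}, because Theorem 1 holds for every order.

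\section{Conclusions}

For quantum cellular automata built from local gates, a functional model of interactions can be exactly compatible with QT. One short random walk per interaction suffices. It gives a closed formula in the state and the gate, satisfies the axioms attained in \cite{MNRW}, and has Bell's process as its continuous-time limit. Its Lipschitz constant has the smallest order that this limit allows.

The model departs from \cite{Diel} in keeping the unselected paths until they may be discarded. The examples of Sections 6.3 and 8.2 show that discarding them unconditionally is incompatible with QT.

Three limitations remain. The rule is not shown to be the only one with these properties. The collapse criterion is sufficient and has the correct order, but it is not claimed to be necessary. Finally, the results concern the lattice theory, and they do not establish a Lorentz-invariant continuum limit.

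\end{document}
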